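\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\tei}{\mathcal{T}}
\newcommand{\ttei}{\widetilde{\mathcal{T}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title{Rational and log-canonical coordinates for closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Teichm\"uller space of a closed surface of genus $g>1$ is given $6g-6$ global coordinates in which the mapping class group acts rationally. It is shown that algebraic coordinates with a rational action and a log-canonical Weil--Petersson form exist only for $g=2$, whatever decoration is allowed.
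\end{abstract}

\maketitle

\section{Introduction}

Penner's $\lambda$-lengths \cite{Pen} identify the decorated Teichm\"uller space of a punctured surface with an open orthant, in such a way that
\begin{enumerate}
\item mapping classes become rational maps;
\item the Weil--Petersson form becomes \emph{log-canonical}, i.e.\ it has constant coefficients in the logarithms of the coordinates.
\end{enumerate}
Kashaev \cite{Kas} carried $\lambda$-lengths over to closed surfaces, at the price of several charts and one equation between the coordinates. In this paper, we remove the charts, the equation and the decoration while keeping property (1), and we determine when property (2) can be kept as well.

Throughout, $S$ is a closed oriented surface of genus $g\ge2$, with fundamental group $\pi$, mapping class group $\Mod$, Teichm\"uller space $\tei$ of dimension $n=6g-6$, and Weil--Petersson form $\omega$. Kashaev considers the bundle $\phi\colon\ttei\to\tei$ whose fibre over a hyperbolic structure consists of the horocycles in its universal cover. Let $\tau$ be a one-vertex triangulation of $S$. By \cite[Theorem 1]{Kas}, the $\lambda$-lengths of its $6g-3$ edges embed a dense open subset $\ttei_\tau\subset\ttei$ in $\R_{>0}^{6g-3}$. The image is the union of the hypersurfaces
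\begin{equation}\label{eq:kas}
\sum_{t}\epsilon(t)\frac{a^2+b^2+c^2}{abc}=0,
\end{equation}
where $t$ runs over the triangles, $a,b,c$ are the sides of $t$, and the sign $\epsilon$ is negative on exactly one triangle.

Fix a continuous family of lifts to $SL(2,\R)$ of the holonomies of the points of $\tei$, and let $t_\gamma=\pm2\cosh(\ell_\gamma/2)$ be the trace of $\gamma\in\pi$. The functions
\begin{equation}
\langle\gamma_1,\dots,\gamma_k\rangle=\frac{t_{\gamma_1\cdots\gamma_k}}{t_{\gamma_1}\cdots t_{\gamma_k}}
\end{equation}
are real analytic on $\tei$ and do not depend on the lifts. Choose standard generators $\alpha_i,\beta_i$ of $\pi$, with $\prod_{i=1}^g[\alpha_i,\beta_i]=1$ and $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$, and put
\[
\alpha=\alpha_1,\qquad \beta=\beta_1,\qquad \delta=[\alpha_1,\beta_1]\cdots[\alpha_{g-1},\beta_{g-1}].
\]
Let $x\colon\tei\to\R^{n}$ be the map with the components
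\begin{equation}\label{eq:coord}
\begin{gathered}
\langle\alpha,\alpha\rangle,\quad\langle\alpha,\beta\rangle,\quad\langle\beta,\beta\rangle;\\
\langle\alpha,\eta\rangle,\quad\langle\beta,\eta\rangle,\quad\langle\alpha,\beta,\eta\rangle,\qquad \eta\in\{\alpha_i,\beta_i\mid 1<i<g\};\\
\langle\alpha,\alpha_g\rangle,\quad\langle\alpha,\delta,\alpha_g\rangle,\quad\langle\alpha_g,\beta_g\rangle.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:1}
For any $g\ge2$, the map $x$ is a real analytic diffeomorphism of $\tei$ onto the open semialgebraic set $\cD\subset\R^{6g-6}$ given by the inequalities \eqref{eq:D1}--\eqref{eq:D3} below. All the functions $t_\gamma^2$ and $\langle\gamma_1,\dots,\gamma_k\rangle$ belong to $\Q(x)$, and $\Mod$ acts by birational transformations with rational coefficients.
\end{theorem}

\begin{remark}
The proof also provides a global holonomy section, so that Kashaev's space is covered by a single chart $\ttei\simeq\cD\times\{\text{horocycles}\}$. Global systems of traces with a rational action were given by Nakamura and Nakanishi \cite{NN}, but a global system of traces has at least $6g-5$ members, see \cite{Sch}. The linear elimination of the last handle in our proof is the device used in \cite{RBC} to prove rationality of representation varieties.
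\end{remark}

One would like to have an orthant in place of $\cD$, and a log-canonical form. Our second result shows that for $g\ge3$ neither can be achieved. Let $\cM$ be the field of \emph{meromorphic} functions on $\tei$, i.e.\ of quotients of real analytic functions, and let
\[
\cK=\R(t_\gamma\mid\gamma\in\pi)\subset\cM.
\]
The group $H=H^1(S,\Z/2\Z)$ acts on $\cK$ by changing the signs of traces. We call a system of functions \emph{algebraic} if at least one non-constant element of $\cK$ is algebraic over the field they generate. For example, it is enough that $e^{\ell_\gamma}$ be an algebraic function of the coordinates for a single $\gamma\ne1$.

\begin{theorem}\label{thm:2}
Let $g\ge3$, and let $x=(x_1,\dots,x_n)$ be any algebraic system in $\cM$ such that the field $\cF=\R(x)$ is invariant under a finite index subgroup $\Gamma\subset\Mod$. Then
\begin{description}
\item[(i)] $\cF=\cK^G$ for a subgroup $G\subset H$, and if $\Gamma=\Mod$, then $\cF=\cK$ or $\cF=\cK^H$;
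\item[(ii)] the volume form $\omega^{n/2}$ is not of the form $c\,x_1^{m_1}\cdots x_n^{m_n}\,dx_1\wedge\dots\wedge dx_n$ with $c\in\R$, $m_i\in\Z$; in particular, the coordinates are neither log-canonical nor Darboux;
\item[(iii)] $x$ is not an analytic diffeomorphism onto $\R_{>0}^n$, and the elements of $\Gamma$ do not all act by subtraction-free formulas.
\end{description}
\end{theorem}

The obstruction lies far from $\tei$. It comes from the $SU(2)$-characters, which form a compact part of finite volume of the same real algebraic variety.

No decoration avoids this obstruction. By a \emph{decorated Teichm\"uller space} we mean a projection $\phi\colon\tei\times M\to\tei$, where $M$ is any connected real analytic manifold, possibly a point. A \emph{Penner system} on it is an algebraic system of $N=n+\dim M$ meromorphic functions $y_1,\dots,y_N$ with $dy_1\wedge\dots\wedge dy_N\not\equiv0$ such that
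\begin{enumerate}
\item each element of some finite index subgroup of $\Mod$ lifts to an analytic diffeomorphism of $\tei\times M$ which preserves the field $\R(y)$;
\item $\phi^*\omega=\sum_{i<j}c_{ij}\,d\log y_i\wedge d\log y_j$ with $c_{ij}\in\R$.
\end{enumerate}

\begin{theorem}\label{thm:3}
A decorated Teichm\"uller space of $S$ with a Penner system exists if and only if $g=2$. For $g=2$, there is a Penner system on $\tei$ itself which generates $\cK$ and maps $\tei$ diffeomorphically onto $\R_{>0}^6$.
\end{theorem}

\begin{remark}
The existence statement is essentially due to Chekhov and Shapiro \cite{CS}, who realized the genus two Teichm\"uller space as a level set of a Casimir function in the cluster variety of type $X_7$. The action of $\Mod$ is treated in \cite{ACD}. We include a short direct proof. By Theorem~\ref{thm:2}(iii), for $g\ge3$ there is no equivariant realization of this kind with algebraic cluster coordinates. Without property (1), log-canonical coordinates exist in every genus \cite{Wol,BKP}.
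\end{remark}

If one equation is allowed, then both properties hold in every genus. The transformation rules of Kashaev's coordinates are rational \cite{Kas}, and Penner's formula remains valid for them, as it does in the punctured case with signs \cite{Kas05}.

\begin{proposition}\label{prop}
On $\ttei_\tau$, the form $\phi^*\omega$ is a constant multiple of
\[
\sum_t(d\log a\wedge d\log b+d\log b\wedge d\log c+d\log c\wedge d\log a),
\]
where the sides $a,b,c$ of each triangle are taken in cyclic order.
\end{proposition}

Thus, for $g\ge3$, the least number of equations with which algebraic coordinates can have both of Penner's properties is exactly one.

\begin{remark}
We do not know whether the word ``algebraic'' can be dropped from Theorems~\ref{thm:2} and \ref{thm:3}. Coordinates escaping these theorems would have to make every non-constant rational function of the traces transcendental.
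\end{remark}

Section~\ref{sec:X} contains the facts on the character variety that we use, together with Lemmas~\ref{lem:div}--\ref{lem:haar}. Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections~\ref{sec:1}, \ref{sec:2} and \ref{sec:3}, and Proposition~\ref{prop} in Section~\ref{sec:4}.

\section{The character variety}\label{sec:X}

Let $X=\operatorname{Hom}(\pi,SL(2,\C))/\!/SL(2,\C)$, with the real structure for which the functions $t_\gamma$ are real. We rely on the following results.

\begin{description}
\item[(F1)] $X$ is an irreducible normal affine variety of dimension $n$. Its smooth locus $X^s$ consists of the irreducible characters, and $\dim(X\setminus X^s)=2g$. Goldman's form is an algebraic symplectic form on $X^s$, defined over $\R$ and invariant under $H$ and $\Mod$. Its restriction to $\tei$ is a constant multiple of $\omega$. See \cite{Gol84} and \cite[Section 2]{BS}.
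\item[(F2)] The traces of simple closed curves generate $\C[X]$ \cite{GX}.
\item[(F3)] For $g\ge3$, the manifold $X^s$ is simply connected. This is \cite[Proposition 6.30]{FM}, stated there for the homeomorphic moduli space of stable Higgs bundles.
\item[(F4)] For $g\ge3$, the automorphism group of the variety $X$ is $H\rtimes\operatorname{Out}(\pi)$ \cite{MS}.
\item[(F5)] $X$ has symplectic singularities, i.e.\ the symplectic form extends to a regular form on any resolution \cite[Theorem 1.1]{BS}. The same then holds for quotients by finite groups preserving the form \cite[Proposition 2.4]{Bea}. Symplectic singularities are terminal if the singular locus has codimension at least four \cite{Nam}.
\end{description}

We write $\omega$ also for the algebraic form extending the Weil--Petersson form, and we put $\nu=\omega^{n/2}$. Our lifts identify $\tei$ with an open subset of $X^s(\R)$. It is Zariski dense, so that $\cK=\R(X)$. There are only finitely many choices of lifts, so ours is preserved by a finite index subgroup of $\Mod$. In this section, $\Gamma$ is any finite index subgroup of $\Mod$, acting on $X$ in the standard way.

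\subsection{Dehn twists}
Let $\gamma$ be an essential simple closed curve, $D_\gamma$ its Dehn twist, and $\xi_\gamma$ the Hamiltonian vector field of $t_\gamma$. By (F1) and (F2), the fields $\xi_\gamma$ span every tangent space of $X^s$.

Consider a character $p$ together with an eigenvalue $\mu\ne\pm1$ of the holonomy of $\gamma$. Bending along $\gamma$ by the matrix with the same eigenvectors and with eigenvalues $z^{\pm1}$ defines an algebraic action $p\mapsto z\cdot p$ of $\C^*$. Its generator is a non-zero multiple of $\xi_\gamma$ \cite{Gol86}, and, with the appropriate orientation convention,
\begin{equation}\label{eq:twist}
D_\gamma^j(p)=\mu^j\cdot p,\qquad j\in\Z.
\end{equation}
The next two lemmas pass from twists to flows, as Goldman and Xia \cite{GX} do in their proof of ergodicity.

\begin{lemma}\label{lem:div}
No non-empty finite set of prime divisors of $X$ is $\Gamma$-invariant.
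\end{lemma}
\begin{proof}
Let $Z$ be a member of such a set. It meets $X^s$ by (F1). It suffices to show that each $\xi_\gamma$ is tangent to $Z$, as these fields span the tangent spaces.

Suppose that $t_\gamma$ takes a constant value $c$ on $Z$. Near a general point of $Z$ we have $t_\gamma-c=uf^m$, where $u$ is a unit, $f$ is a local equation of $Z$, and $m\ge1$. The equality $\xi_\gamma t_\gamma=0$ gives $mu\,\xi_\gamma f=-f\,\xi_\gamma u$, which is the required tangency.

Otherwise, $\mu$ is not a root of unity at a dense set of points $p\in Z$. Some power $D_\gamma^k$, $k\ge1$, preserves $Z$, and the powers of $\mu^k$ are Zariski dense in $\C^*$. By \eqref{eq:twist}, we get $\C^*\cdot p\subset Z$, and $\xi_\gamma$ is again tangent to $Z$.
\end{proof}

\begin{lemma}\label{lem:field}
If $\C\subsetneq\cE\subset\C(X)$ is a $\Gamma$-invariant field, then $\C(X)$ is algebraic over $\cE$.
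\end{lemma}
\begin{proof}
We can replace $\cE$ by its algebraic closure in $\C(X)$. We claim that
\begin{equation}\label{eq:claim}
f\in\cE,\quad\xi_\gamma f\ne0\quad\Longrightarrow\quad t_\gamma\in\cE.
\end{equation}
Work over the field $\C(X)(\mu)$, and let $\lambda$ be a linear functional on its differentials which vanishes on $d\cE$. Put $\hat f(z,p)=f(z\cdot p)$, and choose $k\ge1$ with $D_\gamma^k\in\Gamma$. For $j\in k\Z$, formula \eqref{eq:twist} gives
\[
0=\lambda\bigl(d(f\circ D_\gamma^j)\bigr)=P(\mu^j)+jQ(\mu^j),
\]
where
\[
P(z)=\lambda(d_p\hat f),\qquad Q(z)=z\,\partial_z\hat f\;\lambda(d\mu/\mu)
\]
are rational functions of $z$. As $\mu$ is not a root of unity, the sequences $j\mapsto\mu^{ij}$ and $j\mapsto j\mu^{ij}$, $i\ge0$, are linearly independent. After clearing denominators, we conclude that $Q=0$. At $z=1$ the factor $\partial_z\hat f$ is a non-zero multiple of $\xi_\gamma f$, so that $\lambda(d\mu)=0$. Hence $dt_\gamma$ lies in the span of $d\cE$. This means that $t_\gamma$ is algebraic over $\cE$, and \eqref{eq:claim} follows.

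Applying \eqref{eq:claim} to a non-constant $f$, we find a simple curve $\gamma$ with $t_\gamma\in\cE$. If a simple curve $\gamma'$ meets $\gamma$ essentially, then $\xi_{\gamma'}t_\gamma\ne0$, because $\ell_\gamma$ is unbounded under twisting along $\gamma'$. Thus $t_{\gamma'}\in\cE$. Any two essential simple curves both meet a third one, so (F2) gives $\cE=\C(X)$.
\end{proof}

\subsection{The compact part}
Let $\bT$ be the split torus over $\R$ with coordinates $x_1,\dots,x_n$, and let
\[
\theta=d\log x_1\wedge\dots\wedge d\log x_n.
\]
The next lemma is a volume preserving variant of the classical fact that a smooth projective variety which is rational over $\R$ has connected real locus.

\begin{lemma}\label{lem:real}
Let $g\ge3$, $G\subset H$ and $Y=X/G$. There is no birational map $\psi\colon\bT\dashrightarrow Y$ defined over $\R$ such that $\psi^*\nu=c\,x^m\theta$ with $c\in\R^*$, $m\in\Z^n$.
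\end{lemma}
\begin{proof}
We first describe the singularities of $Y$. Suppose that $h\in H\setminus\{0\}$ fixes the character of an irreducible representation $\rho$. Then there is a matrix $J$ with $J\rho(\gamma)J^{-1}=(-1)^{h(\gamma)}\rho(\gamma)$. It is not scalar, while its square is. In an eigenbasis of $J$, the representation is diagonal on $\ker h$ and anti-diagonal elsewhere. Its character is therefore determined by a homomorphism $\ker h\to\C^*$ which is inverted by the deck involution of the corresponding double cover. Such homomorphisms form a group of dimension $(4g-2)-2g=2g-2$.

Let $X^\circ\subset X^s$ be the open set where $H$ acts freely, and $Y^\circ=X^\circ/G$. Then $X^\circ\to Y^\circ$ is \'etale, and
\[
\operatorname{codim}(Y\setminus Y^\circ)\ge n-2g=4g-6\ge6.
\]
By (F5), $Y$ has terminal symplectic singularities. As $\nu$ trivializes the canonical sheaf of $Y$, terminality has the following meaning: \emph{for any birational morphism from a smooth variety to $Y$, the pull-back of $\nu$ vanishes along every divisor which is mapped into $Y\setminus Y^\circ$.}

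Let $C\subset Y(\R)$ be the image of the set of $SU(2)$-characters, and $C^\circ=C\cap Y^\circ$. The set $C$ is compact. The irreducible $SU(2)$-characters form an $n$-dimensional manifold, hence an open subset of $X^s(\R)$. Therefore $C^\circ$ is non-empty, open in $Y^\circ(\R)$, and Zariski dense. On a resolution of $Y$ defined over $\R$, the form $\nu$ is regular, and the real points over $C$ form a compact set. It follows that
\begin{equation}\label{eq:finite}
\int_{C^\circ}|\nu|<\infty.
\end{equation}

Now assume that $\psi$ exists, and let $\overline Y$ be a projective closure of $Y$ over $\R$. The map $\psi\colon\bT\dashrightarrow\overline Y$ is a morphism outside a closed set $Z_1$ of codimension at least two. The form $c\,x^m\theta$ has no zeros on $\bT$. By terminality, the closure $Z_2$ of $\psi^{-1}(Y\setminus Y^\circ)$ also has codimension at least two. Put $W=\bT\setminus(Z_1\cup Z_2)$. The connected components of $W(\R)$ are its intersections with the $2^n$ orthants, because a closed semialgebraic subset of codimension at least two does not disconnect an orthant.

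For the continuous map $\psi\colon W(\R)\to\overline Y(\R)$, we have
\[
\psi^{-1}(C)=\psi^{-1}(C^\circ).
\]
The left hand side is closed, while the right hand side is open. It is also non-empty, since $\psi$ is birational over $\R$ and $C^\circ$ is Zariski dense. Thus there is an orthant $O$ which is mapped into $C^\circ$ outside a set of measure zero. Outside another such set $\psi$ is injective, so that
\[
\int_{C^\circ}|\nu|\ge\int_O|c\,x^m\theta|=\infty.
\]
This contradicts \eqref{eq:finite}.
\end{proof}

\subsection{Birational maps of the orthant}
Our last lemma is an instance of the birational invariance of canonical forms of positive geometries, see Brown and Dupont \cite{BD}.

\begin{lemma}\label{lem:haar}
Let $f$ be a birational transformation of $\bT$, defined over $\R$, which agrees with a diffeomorphism of $O=\R_{>0}^n$ at the points of $O$ where it is regular. Then $f^*\theta=\pm\theta$.
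\end{lemma}
\begin{proof}
Choose dense Zariski open sets $U,U'\subset\bT$, defined over $\R$, such that $f\colon U\to U'$ is an isomorphism. Then $f$ maps $O\cap U$ onto $O\cap U'$, and its Jacobian has constant sign there.

The closed oriented submanifold $O\subset\bT(\C)$ meets the compact torus transversally in one point. Its dual class in $H^n(\bT(\C),\C)$ is therefore $\pm(2\pi i)^{-n}[\theta]$. Dual classes are compatible with restriction to open sets and with isomorphisms, so that $[f^*\theta]=\pm[\theta]$ in $H^n(U(\C),\C)$. Both forms are products of logarithmic differentials of units on $U$. They thus have logarithmic poles on any normal crossing compactification of $U$, and such forms inject into cohomology \cite[3.2.13--3.2.14]{Del}.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:1}

For invertible $2\times2$ matrices $P,Q$, Fricke's identity reads
\begin{equation}\label{eq:fricke}
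\tr[P,Q]+2=\frac{(\tr P)^2\det Q+(\tr Q)^2\det P+(\tr PQ)^2-\tr P\tr Q\tr PQ}{\det P\det Q}.
\end{equation}
If $\tr[P,Q]\ne2$, then $1,P,Q,PQ$ is a basis of the matrix algebra. In that case, any matrix $R$ is determined by $\tr R$, $\tr PR$, $\tr QR$, $\tr PQR$, and these four numbers are arbitrary.

\subsection{Reconstruction of the holonomy}
Given a point of $\R^n$, we denote its components by the symbols \eqref{eq:coord}. We construct real matrices $A_i,B_i$ of trace one, which play the roles of $\rho(\alpha_i)/t_{\alpha_i}$ and $\rho(\beta_i)/t_{\beta_i}$. We write
\[
A=A_1,\quad B=B_1,\quad K_i=[A_i,B_i],\quad C_k=K_1\cdots K_k,\quad C=C_{g-1}.
\]
The commutators have determinant one and are not affected by rescaling.

\emph{Step 1.} Put
\[
p=\tfrac12(1-\langle\alpha,\alpha\rangle),\qquad q=\tfrac12(1-\langle\beta,\beta\rangle),\qquad r=\langle\alpha,\beta\rangle.
\]
We require $\det A=p$, $\det B=q$ and $\tr AB=r$. Assume that
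\begin{equation}\label{eq:step1}
p>0,\qquad q>0,\qquad p+q<r(1-r).
\end{equation}
By \eqref{eq:fricke}, the last inequality means that $\tr K_1<-2$. As $p<1/4$, we can take $A$ diagonal with increasing real entries. The equations then determine the diagonal of $B$ and the product of its two other entries. This product is non-zero because $\tr K_1\ne2$, and we normalize the upper right entry to be $1$. Thus the pair $(A,B)$ exists, is unique up to conjugation in $GL(2,\R)$, and depends analytically on $(p,q,r)$.

\emph{Step 2.} For $\eta\in\{\alpha_i,\beta_i\mid1<i<g\}$, the corresponding matrix $R$ is the unique solution of
\[
\tr R=1,\quad\tr AR=\langle\alpha,\eta\rangle,\quad\tr BR=\langle\beta,\eta\rangle,\quad\tr ABR=\langle\alpha,\beta,\eta\rangle.
\]

\emph{Step 3.} Assume that these matrices are invertible and that $\tr[A,C]\ne2$. Then $A_g$ is the unique solution of
\[
\tr A_g=\tr CA_g=1,\quad\tr AA_g=\langle\alpha,\alpha_g\rangle,\quad\tr ACA_g=\langle\alpha,\delta,\alpha_g\rangle\tr C.
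\]

\emph{Step 4.} Assume that $\det A_g>0$ and $\tr C<-2$. We define $B_g$ by the linear system
\begin{equation}\label{eq:last}
B_gA_g=CA_gB_g,\qquad\tr B_g=1,\qquad\tr A_gB_g=\langle\alpha_g,\beta_g\rangle.
\end{equation}
Let us check that it has a unique solution. The matrices $A_g$ and $CA_g$ have trace one and equal determinants. Neither is scalar, as this would force $\tr C=2$. Hence $CA_g=QA_gQ^{-1}$ for some $Q\in GL(2,\R)$, and $[A_g,Q]=C^{-1}$. The solutions of the first equation in \eqref{eq:last} are the matrices $Q(u+vA_g)$, $u,v\in\R$. By \eqref{eq:fricke} and the Cayley--Hamilton identity, the two remaining equations for $(u,v)$ have the determinant
\[
\tr Q\,\tr QA_g^2-(\tr QA_g)^2=\det Q\,\bigl(1-(\tr C+2)\det A_g\bigr)\ne0.
\]
If $B_g$ is invertible, then the first equation in \eqref{eq:last} is the relation $K_1\cdots K_g=1$.

\subsection{Description of the image}
For $2\times 2$ matrices $P,R,R'$, let $R^0$ denote the traceless part of $R$, and put
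\[
\sigma(P;R,R')=\tr(R^0P)\,\tr(R'^0P)\,\tr\bigl((RP-PR)(R'P-PR')\bigr).
\]

\begin{lemma}\label{lem:side}
Let $P,R,R'\in GL^+(2,\R)$ be hyperbolic, and assume that the axes of $R$ and $R'$ neither meet the axis of $P$ nor share an endpoint with it. Then they lie on opposite sides of it if and only if $\sigma(P;R,R')<0$.
\end{lemma}
\begin{proof}
We can take $P=\operatorname{diag}(\mu_1,\mu_2)$. The fixed points of $R=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ have the product $-b/c$, which is positive by assumption, and the sum $(a-d)/c$, whose sign determines the side. With primes referring to $R'$, we have
\[
\sigma(P;R,R')=\tfrac14(\mu_1-\mu_2)^4\,(a-d)(a'-d')\,cc'\left(-\frac bc-\frac{b'}{c'}\right).\qedhere
\]
\end{proof}

Put $R_1=A_1$, $R_g=A_g$, and $R_k=K_k$ for $1<k<g$. We define $\cD$ as the set of points where Steps 1--4 can be carried out and
\begin{gather}
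\det A_i>0,\quad\det B_i>0\quad(1\le i\le g),\label{eq:D1}\\
\tr K_i<-2\quad(1<i<g),\qquad\tr C_k<-2\quad(1\le k<g),\label{eq:D2}\\
\sigma(K_i;A_i,C_{i-1})<0\quad(1<i<g),\qquad\sigma(C_k;R_k,R_{k+1})<0\quad(1\le k<g).\label{eq:D3}
\end{gather}
This set is open, and the matrices depend analytically on its points.

The $2g-3$ separating curves corresponding to the matrices in \eqref{eq:D2} cut $S$ into $g$ one-holed tori, with generators $A_i,B_i$, and $g-2$ pairs of pants, with generators $C_{k-1},K_k$ for $1<k<g$. We use two classical criteria for a pair $P,Q\in SL(2,\R)$, see \cite{Gol09}. It is the holonomy of a hyperbolic one-holed torus with geodesic boundary if and only if $\tr[P,Q]<-2$. It is the holonomy of a hyperbolic pair of pants with geodesic boundary if and only if $\tr P$, $\tr Q$, $\tr PQ$ exceed $2$ in absolute value and have negative product.

Take a point of $\tei$ with holonomy $\rho$. The matrices $\rho(\alpha_i)/t_{\alpha_i}$ and $\rho(\beta_i)/t_{\beta_i}$ satisfy \eqref{eq:D1}. They satisfy \eqref{eq:D2} by the two criteria and induction on $k$, and \eqref{eq:D3} by Lemma~\ref{lem:side}. We have $\tr[A,C]\ne2$, because non-commuting elements of a cocompact Fuchsian group have no common fixed point. Finally, these matrices solve all the equations of Steps 1--4; in particular, $\tr CA_g=1$ because $CA_g=B_gA_gB_g^{-1}$. By uniqueness, they are conjugate to the output of our construction. Hence $x$ maps $\tei$ injectively into $\cD$.

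Conversely, take a point of $\cD$. By \eqref{eq:D1} and \eqref{eq:last}, the matrices define a representation $\rho\colon\pi\to PSL(2,\R)$. By \eqref{eq:D2} and $K_g=C^{-1}$, its restriction to each piece is the holonomy of a hyperbolic structure with geodesic boundary. For each cutting curve, the corresponding inequality in \eqref{eq:D3} involves one element from each of the two adjacent groups. By Lemma~\ref{lem:side}, it says that the convex hulls of these groups lie on opposite sides of their common boundary axis. The developing maps therefore fit together into a hyperbolic structure on $S$ with holonomy $\rho$. After conjugation by $\operatorname{diag}(1,-1)$, if necessary, it has the correct orientation. We obtain a point of $\tei$ with the given coordinates.

Thus $x\colon\tei\to\cD$ is a bijection with analytic inverse, and the construction gives a global holonomy section.

\subsection{Rationality}
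The $\Q(x)$-span of $1,A,B,AB$ is an algebra on which the trace and the determinant take values in $\Q(x)$. Steps 2--4 solve linear systems with coefficients in $\Q(x)$ and with unique solutions, so all $A_i,B_i$ lie in this algebra. In particular, $\cD$ is semialgebraic.

Write $\gamma\in\pi$ as a word in the generators, and let $W_\gamma$ be the same word in the matrices $A_i,B_i$. It is a scalar multiple of $\rho(\gamma)$, so that
\[
t_\gamma^2=\frac{(\tr W_\gamma)^2}{\det W_\gamma}\in\Q(x),\qquad
\langle\gamma_1,\dots,\gamma_k\rangle=\frac{\tr(W_{\gamma_1}\cdots W_{\gamma_k})}{\tr W_{\gamma_1}\cdots\tr W_{\gamma_k}}\in\Q(x).
\]
A mapping class and its inverse take each coordinate \eqref{eq:coord} to another bracket. Hence they act by mutually inverse rational maps over $\Q$.\qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:2}

We replace $\Gamma$ by a finite index subgroup preserving our lifts. A subscript $\C$ denotes complexification, so that $\cK_\C=\C(X)$.

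\subsection{Part (i)}
The elements of $\cK_\C$ which are algebraic over $\cF_\C$ form a $\Gamma$-invariant field larger than $\C$. By Lemma~\ref{lem:field}, all of $\cK_\C$ is algebraic over $\cF_\C$. Comparing transcendence degrees, we see that $x_1,\dots,x_n$ are algebraically independent and that the compositum $\cF_\C\cK_\C$ is finite over both $\cF_\C$ and $\cK_\C$. Let $\mathcal N$ be its Galois closure over $\cF_\C$.

Each element of $\Gamma$ is an automorphism of the compositum preserving $\cF_\C$ and $\cK_\C$, and hence extends to $\mathcal N$. Consequently, the finite set of prime divisors of $X$ which ramify in $\mathcal N$ is $\Gamma$-invariant. By Lemma~\ref{lem:div}, it is empty. By purity of the branch locus, the normalization of $X^s$ in $\mathcal N$ is a connected finite \'etale cover, and it is trivial by (F3). Thus $\mathcal N=\cK_\C$. In other words, $\cF\subset\cK$, and $\cK_\C/\cF_\C$ is a Galois extension. Let $G$ be its group.

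The finite group $G$ is normalized by $\Gamma$, hence centralized by a finite index subgroup $\Gamma'$. For $s\in G$, the finitely generated ring $s(\C[X])$ is $\Gamma'$-invariant. So is the finite set of prime divisors of $X$ along which its elements have poles. By Lemma~\ref{lem:div} and normality, $s(\C[X])\subset\C[X]$. As $s$ has finite order, it is an automorphism of $X$.

By (F4), we have $s=h\varphi$ with $h\in H$ and $\varphi\in\operatorname{Out}(\pi)$. The class $\varphi$ commutes with a power of each Dehn twist. It therefore preserves the orientation and fixes every isotopy class of simple closed curves, and for $g\ge3$ this implies $\varphi=1$. Hence $G\subset H$ and $\cF=\cK^G$.

If $\cF$ is invariant under the whole of $\Mod$, then $G$ is invariant under $Sp(2g,\Z/2\Z)$. This group is transitive on $H\setminus\{0\}$, so that $G$ is trivial or equal to $H$.

\subsection{Part (ii)}
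By part (i), the functions $x_1,\dots,x_n$ define a birational map over $\R$ between $X/G$ and $\bT$. An identity between rational forms which holds on $\tei$ holds everywhere. The claim is therefore Lemma~\ref{lem:real}.

\subsection{Part (iii)}
Suppose that $x$ is a diffeomorphism onto $\R_{>0}^n$, or that all elements of $\Gamma$ act by subtraction-free formulas. In both cases, the birational transformation representing any element of $\Gamma$ satisfies the hypothesis of Lemma~\ref{lem:haar}, and so preserves $\theta$ up to sign. It also preserves $\nu$. The rational function $(\nu/\theta)^2\in\cK$ is then $\Gamma$-invariant, hence constant by Lemma~\ref{lem:field}. This contradicts part (ii).\qed

\section{Proof of Theorem~\ref{thm:3}}\label{sec:3}

\subsection{Genus at least three}
Let $y_1,\dots,y_N$ be a Penner system. We identify $\cM$ with its pull-back under $\phi$. As in the proof of Theorem~\ref{thm:2}(i), Lemma~\ref{lem:field} shows that $\cK$ is algebraic over $\R(y)$.

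Let $V\subset\R^N$ be the kernel of the skew-symmetric matrix $(c_{ij})$. At a general point, the kernel of $\phi^*\omega$ is the tangent space to the fibre. Hence $\dim V=N-n$, and the vertical tangent spaces are generically spanned by the fields
\[
\partial_v=\sum_iv_i\,y_i\frac{\partial}{\partial y_i},\qquad v\in V.
\]
As $M$ is connected, a meromorphic function belongs to $\cM$ if and only if it is annihilated by all $\partial_v$.

Put $\cF=\R(y)\cap\cM$. By property (1), this field is invariant under a finite index subgroup of $\Mod$. We claim that it is generated by the monomials $y^m$ with $m$ in the lattice $\Lambda=V^\perp\cap\Z^N$. These monomials clearly belong to $\cF$. Conversely, let $P/Q\in\cF$ with $P,Q$ coprime non-zero polynomials. From $Q\,\partial_vP=P\,\partial_vQ$ and $\deg\partial_vP\le\deg P$, we see that $P$ and $Q$ are eigenvectors of $\partial_v$ with the same eigenvalue. All the exponents occurring in $P$ and $Q$ are thus congruent modulo $\Lambda$, which proves the claim.

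Applying $\partial_v$ to the monic minimal equation of $t_\gamma$ over $\R(y)$, we find that its coefficients lie in $\cF$. Hence $\cK$ is algebraic over $\cF$, and
\[
n\le\operatorname{rank}\Lambda\le\dim V^\perp=n.
\]
The monomials $x_1,\dots,x_n$ corresponding to a basis of $\Lambda$ therefore satisfy the hypotheses of Theorem~\ref{thm:2}. Since $(c_{ij})\in\bigwedge^2V^\perp$ and $\Lambda$ spans $V^\perp$, the form $\omega$ is log-canonical in these coordinates. For $g\ge3$, this contradicts Theorem~\ref{thm:2}(ii).

\subsection{Genus two}
Cut $S$ along three disjoint non-separating geodesics, of lengths $\ell_i=2h_i$, $i\in\Z/3\Z$. The hyperelliptic involution interchanges the two pairs of pants and acts on each of these geodesics as a reflection.

Lift a right-angled hexagon of the first pair of pants to the hyperbolic plane. Its alternate sides $[u_i,v_i]$, of lengths $h_i$, lie on lifts $L_i$ of the three geodesics, which we orient along the boundary of the hexagon. The lifts of the fixed points of the involution are spaced by $h_i$ along $L_i$. Choose two consecutive ones $P_i,P_i'$, continuously on $\tei$, lying at the same signed distance $s_i$ from $u_i$ and $v_i$ respectively. Then $(2h_i,2s_i)$ are Fenchel--Nielsen coordinates, and by Wolpert's formula \cite{Wol}, $\omega$ is a constant multiple of $\sum_ids_i\wedge dh_i$.

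Put
\begin{equation}
a_i=\frac{\cosh s_i}{\sinh h_i},\qquad b_i=\frac{\cosh(s_i+h_i)}{\sinh h_i},\qquad c_i=\cosh h_i.
\end{equation}
The map $(h_i,s_i)\mapsto(a_i,b_i)$ is a diffeomorphism $\R_{>0}\times\R\to\R_{>0}^2$, with the inverse given by
\begin{equation}\label{eq:inv}
c_i=\frac{a_i^2+b_i^2+1}{2a_ib_i},\qquad\sinh s_i=b_i-c_ia_i.
\end{equation}
Omitting the index, the addition formula for $\tanh$ gives
\[
\frac{d\log a\wedge d\log b}{ds\wedge dh}=\tanh s\tanh(s+h)+\coth h\,\bigl(\tanh(s+h)-\tanh s\bigr)=1.
\]
Thus the six functions
\begin{equation}\label{eq:g2}
a_1a_2,\quad a_2a_3,\quad a_3a_1,\quad b_1/a_1,\quad b_2/a_2,\quad b_3/a_3
\end{equation}
are log-canonical and map $\tei$ diffeomorphically onto $\R_{>0}^6$. It remains to show that they generate the field $\cK$, which is $\Mod$-invariant by its definition.

The half-turns about the six points $P_i,P_i'$ generate the group of the quotient orbifold, and $\pi$ consists of the words of even length. We represent the half-turns by traceless matrices $J_P\in SL(2,\R)$, with $\tr J_PJ_Q=-2\cosh d(P,Q)$. By the relation $J_PJ_Q+J_QJ_P=\tr J_PJ_Q$, the trace of an even word is a polynomial in these pairwise traces. Hence $\cK$ is generated by the hyperbolic cosines of the fifteen distances between our points. Three of them are $c_1,c_2,c_3$.

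Let $j=i+1$ and $k=i+2$. Consider the point of $L_i$ at signed distance $s$ from $v_i$ and the point of $L_j$ at signed distance $s'$ from $u_j$. By hyperbolic trigonometry, their distance $d$ satisfies
\begin{equation}\label{eq:dist}
\cosh d=\Delta\cosh s\cosh s'+\sinh s\sinh s',\qquad\Delta=\frac{c_k+c_ic_j}{\sinh h_i\sinh h_j}>1.
\end{equation}
The four distances that we need correspond to $s\in\{s_i-h_i,s_i\}$ and $s'\in\{s_j,s_j+h_j\}$. The vector $(\cosh s/\sinh h_i,\sinh s)^T$ equals $(a_i,b_i-c_ia_i)^T$ at $s=s_i$, and the shift $s\mapsto s+h_i$ multiplies it by the unimodular matrix $\left(\begin{smallmatrix}c_i&1\\c_i^2-1&c_i\end{smallmatrix}\right)$. The same holds with $j$ in place of $i$. The four values of \eqref{eq:dist} are therefore obtained from
\begin{equation}\label{eq:prod}
a_ia_j,\quad a_ib_j,\quad b_ia_j,\quad b_ib_j
\end{equation}
by a linear map with coefficients in $\Z[c_1,c_2,c_3]$.

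This map is invertible. Indeed, in the basis $e^{\pm s_i}e^{\pm s_j}$, it is the product of a diagonal matrix with the non-zero entries $(\Delta\pm1)/4$ and of the tensor product of two invertible Vandermonde matrices. Thus $\cK$ is generated by $c_1,c_2,c_3$ and the products \eqref{eq:prod}. These products generate the same multiplicative group as the functions \eqref{eq:g2}, namely that of all Laurent monomials of even degree in the $a_i,b_i$. By \eqref{eq:inv}, each $c_i$ is a linear combination of such monomials. Hence the functions \eqref{eq:g2} generate $\cK$.\qed

\section{Proof of Proposition~\ref{prop}}\label{sec:4}

In \cite[Section 3]{Kas}, a point of $\ttei_\tau$ is described by a flat connection on the cell decomposition of $S$ into truncated triangles and a disk around the vertex. With
\[
w(a)=\begin{pmatrix}0&-a^{-1}\\a&0\end{pmatrix},\qquad u(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},
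\]
the relation around the disk involves only matrices $u(z)$. The relation around a truncated triangle is
\[
w(a)u(z_1)w(b)u(z_2)w(c)u(z_3)=\pm1,\qquad(z_1,z_2,z_3)=\pm\left(\frac c{ab},\frac a{bc},\frac b{ca}\right),
\]
where the sign in the second formula is locally constant.

Goldman's form is a cup product \cite{Gol84}, and we evaluate it by subdividing each face into a fan of triangles, cf.\ \cite{BK}. Up to a common constant factor, a face with the relation $g_1\cdots g_k=\pm1$ contributes
\[
\sum_{j=1}^{k-1}\tr\bigl(f_j^{-1}df_j\wedge dg_{j+1}\,g_{j+1}^{-1}\bigr),\qquad f_j=g_1\cdots g_j.
\]
The disk contributes zero, since all the matrices under the trace are strictly upper triangular.

For a truncated triangle, write $\hat a=d\log a$, and similarly for $b$ and $c$. We have
\[
w(a)^{-1}dw(a)=-dw(a)\,w(a)^{-1}=\operatorname{diag}(\hat a,-\hat a).
\]
The term $j=1$ vanishes, and the term $j=2$ equals $-2\hat a\wedge\hat b$. For $j\ge3$, we use $f_j=\pm(g_{j+1}\cdots g_6)^{-1}$. This shows that the terms $j=4,5$ vanish and that the lower left entry of $f_3^{-1}df_3$ is $c^2dz_3$. As $c^2z_2z_3=1$, the term $j=3$ equals
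\[
c^2dz_3\wedge dz_2=(\hat b-\hat c-\hat a)\wedge(\hat a-\hat b-\hat c)=-2(\hat b\wedge\hat c+\hat c\wedge\hat a).
\]
The total contribution is $-2(\hat a\wedge\hat b+\hat b\wedge\hat c+\hat c\wedge\hat a)$, independently of the sign of the triangle.\qed

\end{document}
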